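# A short proof of the sandwich classification for odd unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bak and Preusser classified the subgroups of $\mathrm U_{2n+1}(R,\Delta)$, $n\ge3$, that are normalized by the elementary subgroup, for $R$ semilocal or quasifinite. We give a short proof of their theorem in full generality, starting from the definitions and including the standard commutator formula. Over semilocal rings and rings module-finite over their centres, the proof applies to all of Petrov's odd hyperbolic unitary groups of rank at least 3.

## 1. Introduction

A subgroup of a unitary group is *E-normal* if it is normalized by the elementary subgroup. Let $R$ be semilocal or quasifinite and let $n\ge 3$. Bak and Preusser [1] proved that $H\le \mathrm U_{2n+1}(R,\Delta)$ is E-normal if and only if
$$\mathrm{EU}_{2n+1}((R,\Delta),(I,\Omega))\le H\le \mathrm{CU}_{2n+1}((R,\Delta),(I,\Omega))$$
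for some odd form ideal $(I,\Omega)$, and that this odd form ideal is unique.

**Previous proofs.** The proof in [1] extends Preusser's work [4] on the even case. It has four parts:

- a case analysis of matrices over semilocal rings, with separate arguments for $n=3$ and $n\ge4$, and for maximal and general $\Omega$;
- a conjugation calculus in localized groups;
- a reduction to Noetherian rings;
- Petrov's commutator formula [3], which is quoted.

To my knowledge it is the only proof in this generality. Preusser found shorter proofs for *commutative* $R$, first for $\mathrm U_{2n+1}(R,\Delta)$ [5] and then for Petrov's groups [6]. Both quote the commutator formula. His noncommutative version of that method [7] treats $\mathrm{GL}_n$. Yu, Li and Liu [12] work under a $\Lambda$-stable rank condition. Voronetsky [11] classifies the subgroups of a general linear group normalized by an elementary unitary group. He assumes a nondegenerate form and rank at least 4, and uses Noetherian reduction and an adaptation of the extraction in [1].

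**What is new.** We prove the full theorem by one argument for all $n\ge3$ and all $\Omega$. There is no case analysis of matrices, no group over a localized ring, and no Noetherian reduction. No result about unitary groups is assumed. We use only textbook ring theory, chiefly the Wedderburn–Artin theorem and Nakayama's lemma.

The hypothesis on $R$ enters through Lemma 4. After an elementary transformation *over $R$ itself*, the top entry of a column divides a central element outside a given maximal ideal. This yields explicit vectors $p_j$ orthogonal to the column. The pair $p_2,p_{-2}$ proves the commutator formula (§5), and the pair $p_2,p_3$ proves the upper bound for $H$ (§7).

For semilocal and module-finite rings the non-hyperbolic summand can be arbitrary. Such an extension is anticipated in the introduction of [1]. Outside the cases treated in [1, 6, 11, 12] it appears to be new.

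**Borrowed ideas.** The Heisenberg group formalism and the Eichler–Siegel–Dickson transvections of §3 are taken from Petrov [3]; see also [6]. Patching by an ideal of the centre goes back to Suslin [10], and was applied to unitary groups in [2, 3]. Working with congruent pairs is a form of Stein's relativization [8]. Taking a commutator with an elementary element that fixes a column is the basic device of [9] and [5].

## 2. Definitions and statement

Write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

**The ring.** Let $R$ be a ring with centre $Z$, an anti-automorphism $r\mapsto\bar r$, and an element $\lambda$ such that $\bar{\bar r}=\lambda r\bar\lambda$. Then $\bar\lambda=\lambda^{-1}$, and the bar restricts to an involution of $Z$. Call $R$ *module-finite* if it is a finitely generated $Z$-module. As in [1], call $R$ *quasifinite* if it is a directed union of bar-stable module-finite subrings containing $\lambda$.

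**The module.** Let $M_0$ be a right $R$-module with a hermitian form. This is a biadditive form with $\langle vr,wr'\rangle=\bar r\langle v,w\rangle r'$ and $\langle v,w\rangle=\overline{\langle w,v\rangle}\lambda$.

Fix $n\ge3$. The indices $i,j,k$ range over $\pm1,\dots,\pm n$, and are called *independent* if their absolute values are distinct. Let $M$ be the direct sum of $M_0$ and the free module on the $e_i$, and write $v=v_0+\sum e_iv_i$. Put
$$\beta(v,w)=\sum_{i>0}\bar v_iw_{-i},\qquad \langle v,w\rangle=\langle v_0,w_0\rangle+\beta(v,w)+\overline{\beta(w,v)}\lambda .$$
Then $\lambda_i:=\langle e_i,e_{-i}\rangle$ equals $1$ for $i>0$ and $\lambda$ for $i<0$. The vectors $f_i=e_{-i}\lambda_{-i}$ satisfy $\langle f_i,v\rangle=v_i$ and $\langle e_i,f_i\rangle=\lambda$.

**The Heisenberg group.** This is $\mathfrak H=M\times R$, with
$$(v,a)\oplus(w,b)=(v+w,\ a+b-\langle v,w\rangle),\qquad (v,a)\circ r=(vr,\bar rar).$$
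Subtraction is written $\ominus$. Each map $\xi\mapsto\xi\circ r$ is an endomorphism. Put
$$\mathfrak H_0=M_0\times R,\qquad \phi(r)=(0,r-\bar r\lambda),\qquad \operatorname{tr}(v,a)=\langle v,v\rangle+a+\bar a\lambda .$$
Coordinates, inner products and orthogonality of elements of $\mathfrak H$ refer to their vector parts. A vector $u$ used as an element of $\mathfrak H$ means $(u,0)$. Isometries of $M$ act on $\mathfrak H$ by $g(v,a)=(gv,a)$.

**The unitary group.** Fix an *odd form parameter*: a $\circ$-stable subgroup $\Delta\le\mathfrak H_0$ with $\phi(R)\subseteq\Delta$ and $\operatorname{tr}\Delta=0$. Put
$$q(v)=(v_0,\beta(v,v)),\qquad V=\{v\in M:(v_0,a)\in\Delta\text{ for some }a\}.$$
The group $U$ consists of the bijective linear isometries $g$ of $M$ with $q(gv)\ominus q(v)\in\Delta$ for all $v\in M$.

**Relative subgroups.** An *odd form ideal* $(I,\Omega)$ consists of an ideal $I=\bar I$ and a $\circ$-stable subgroup $\Omega\le\Delta$ such that

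- $\phi(I)\subseteq\Omega$ and $\Delta\circ I\subseteq\Omega$;
- $a\in I$ and $\langle V,w\rangle\subseteq I$ for all $(w,a)\in\Omega$.

The principal congruence subgroup $U(I,\Omega)$ consists of the $g\in U$ with $(ge_j-e_j)_i\in I$ for all $i,j$ and $q(gv)\ominus q(v)\in\Omega$ for all $v\in V$.

For $u\in M$ and $\xi=(v,a)\in\mathfrak H$, define a linear map by
$$T_u(\xi)w=w+v\alpha+u\gamma,\qquad \alpha=\bar\lambda\langle u,w\rangle,\quad \gamma=a\alpha-\langle v,w\rangle .\tag{1}$$
Write $T_i=T_{e_i}$. The elementary group $E$ is generated by the $T_i(e_jr)$, with $i,j$ independent and $r\in R$, and the $T_i(\delta)$ with $\delta\in\Delta$. The group $E(I,\Omega)$ is the normal closure in $E$ of the generators with $r\in I$ or $\delta\in\Omega$. We also write $t_{ij}(r)=T_{-j}(e_ir\lambda_j)$, so that
$$t_{ij}(r)w=w+e_irw_j-e_{-j}\bar\lambda_j\bar r\lambda_iw_{-i}.$$
The full congruence subgroup $C(I,\Omega)$ consists of the $g\in U$ that normalize $U(I,\Omega)$ and satisfy $[g,E]\subseteq U(I,\Omega)$.

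> **Theorem.** Let $n\ge3$. Suppose that $R$ is semilocal or module-finite, or that $R$ is quasifinite and $M_0$ is free of finite rank.
>
> (a) $[C(I,\Omega),E]\subseteq E(I,\Omega)$ for every odd form ideal $(I,\Omega)$.
>
> (b) A subgroup $H\le U$ is E-normal if and only if $E(I,\Omega)\le H\le C(I,\Omega)$ for some odd form ideal $(I,\Omega)$. This odd form ideal is unique.

These hypotheses are in force from now on.

The theorem of [1] is part (b) for $M_0=e_0R$ and $\langle e_0,e_0\rangle=\mu$. Only the notation for the generators differs. The matrix $T_{ij}(r)$ of [1] is our $t_{ij}(r)$. The matrix $T_i(x,y)$ of [1] is our $T_i((e_0x,y))$ if $i<0$. If $i>0$, it is $T_i((\ominus\delta)\circ(-\lambda))$ with $\delta=(e_0x,\bar y)\in\Delta$, and the map $\delta\mapsto(\ominus\delta)\circ(-\lambda)$ permutes both $\Delta$ and $\Omega$.

## 3. Congruences and transvections

For $\xi=(v,a)$ and $\eta$ in $\mathfrak H$, the definitions give
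$$\xi\oplus\eta=\eta\oplus\xi\oplus\phi(\langle\eta,\xi\rangle),\tag{2}$$
$$\xi\circ(r+r')=\xi\circ r\oplus\xi\circ r'\oplus\phi(\overline{r'}ar)\qquad\text{if }\operatorname{tr}\xi=0.\tag{3}$$

Let $(I,\Omega)$ be an odd form ideal. Put $\pi(v,a)=q(v)\oplus(0,a)$ and
$$\mathcal L=\pi^{-1}(\Delta),\qquad \mathcal M=\{\xi\in\pi^{-1}(\Omega):\xi_i\in I\text{ for all }i\},\qquad N=\{v\in V:\langle V,v\rangle\subseteq I\}.$$
The vector parts of the elements of $\mathcal L$ form the submodule $V$. For $\xi,\eta\in\mathcal L$, write $\xi\equiv\eta$ if $\xi\ominus\eta\in\mathcal M$. On $R$, the sign $\equiv$ means congruence modulo $I$. In the *absolute case* $(I,\Omega)=(R,\Delta)$ we have $\mathcal M=\mathcal L$, $U(I,\Omega)=U$ and $E(I,\Omega)=E$.

**Lemma 1.**

(a) $\mathcal L\trianglelefteq\mathfrak H$ and $\mathcal M\trianglelefteq\mathcal L$ are $\circ$-stable subgroups, and $\operatorname{tr}\mathcal L=0$. The group $\mathcal M$ contains $\mathcal L\circ I$ and $\phi(I)$, and lies in $N\times I$. Each $\xi\in\mathcal M$ is a sum of the $e_i\xi_i$ and an element of $\Omega$.

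(b) The operations $\xi\oplus\eta$, $\ominus\xi$, $\xi\circ r$, $\langle\xi,\eta\rangle$ and $(v,a)\mapsto a$ on $\mathcal L$ respect congruence in all their arguments.

(c) A bijective linear isometry $g$ lies in $U$ if and only if $g\zeta\ominus\zeta\in\mathcal L$ for all $\zeta\in\mathfrak H$. Hence $U$ preserves $\mathcal L$, $V$ and $N$. Moreover,
$$U(I,\Omega)=\{g\in U: g\xi\equiv\xi\text{ for all }\xi\in\mathcal L\}.$$

*Proof.* The map $\pi$ commutes with $\circ$ and preserves traces. For $\xi=(v,a)$ and $\eta=(w,b)$, expansion gives
$$\pi(\xi\oplus\eta)=\pi\xi\oplus\pi\eta\oplus\phi(\beta(w,v)).\tag{4}$$
So $\mathcal L$ and $\mathcal M$ are $\circ$-stable subgroups. The inclusions in (a) follow from the definition of an odd form ideal, and normality follows from (2). Subtracting the $e_i\xi_i$ from $\xi\in\mathcal M$ leaves an element of $\mathcal M\cap\mathfrak H_0=\Omega$. Part (b) follows from (a) and (3).

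Apply (4) to $\xi=(\xi\ominus\eta)\oplus\eta$. It shows that $\xi\ominus\eta\in\mathcal M$ if and only if $\xi_i\equiv\eta_i$ for all $i$ and $\pi\xi\ominus\pi\eta\in\Omega$. Also, $\pi(g\zeta)\ominus\pi\zeta=q(gv)\ominus q(v)$ for $\zeta=(v,a)$. This gives the description of $U$ and the inclusion $\supseteq$ in (c).

Conversely, let $g\in U(I,\Omega)$. The criterion gives $gf_i\equiv f_i$. So $(g\xi)_i=\langle f_i,g\xi\rangle\equiv\langle gf_i,g\xi\rangle=\xi_i$ for $\xi\in\mathcal L$, and the criterion gives $g\xi\equiv\xi$. ∎

Call a vector $u$ *singular* if $(u,0)\in\mathcal L$; then $\langle u,u\rangle=0$. From now on $T_u(\xi)$ is used only for singular $u$ and for $\xi\in\mathcal L$ with $\xi\perp u$.

**Lemma 2.** We have $T_u(\xi)\in U$. For $\zeta=(w,b)\in\mathfrak H$, with $\alpha,\gamma$ as in (1),
$$T_u(\xi)\zeta=\xi\circ\alpha\oplus\zeta\oplus u\gamma.\tag{5}$$
For $g\in U$ and singular $x\perp u$,
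$$T_u(\xi\oplus\eta)=T_u(\xi)T_u(\eta),\qquad {}^gT_u(\xi)=T_{gu}(g\xi),\qquad T_{u\bar r}(\xi)=T_u(\xi\circ r),\tag{6}$$
$$T_u(xr)=T_x(-u\bar r\lambda),\qquad T_u(ur)=T_u(\phi(r)).\tag{7}$$
If $i,j$ are independent and $\xi=(v,a)$ is orthogonal to $e_i,e_j,e_{-j}$, then
$$[T_i(-f_jr),T_j(\xi)]=T_i(\xi\circ r\oplus e_jar).\tag{8}$$

*Proof.* Identities (6) and (7) follow by substitution in (1). Since $\langle w,u\rangle=\bar\alpha$, the right side of (5) has scalar part $\bar\alpha a\alpha+b-\bar\alpha\langle v,w\rangle-\bar\alpha\gamma=b$. This proves (5).

For $T=T_u(\xi)$ and $\alpha'=\bar\lambda\langle u,w'\rangle$, expansion gives
$$\langle Tw,Tw'\rangle-\langle w,w'\rangle=\bar\alpha\,(\operatorname{tr}\xi)\,\alpha'=0 .$$
As $T$ is invertible by (6), Lemma 1(c) and (5) give $T\in U$.

Finally, $T_j(\xi)$ fixes $e_i$ and sends $f_jr$ to $\xi\circ r\oplus f_jr\oplus e_jar$. The first two summands commute by (2), so (8) follows from (6). ∎

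We record three consequences.

**Elementary elements.** By Lemma 1(a), (6) and (7), $T_i(\xi)\in E(I,\Omega)$ for every $\xi\in\mathcal M$ orthogonal to $e_i$. In particular every $T_i(\xi)$ lies in $E$. By (5), transvections preserve $\mathcal M$, and $T_u(\xi)\in U(I,\Omega)$ if $\xi\in\mathcal M$. Hence $E$ normalizes $U(I,\Omega)$, and $E(I,\Omega)\le U(I,\Omega)$.

**Symmetry.** We may permute the pairs $(e_i,e_{-i})$, $i>0$, or replace one of them by $(e_{-i},e_i\bar\lambda)$. The Gram matrix is unchanged. By Lemma 1 and (6), so are $\mathcal L$, $\mathcal M$ and all our groups. Thus any three independent indices may be renamed $1,2,3$.

**Subrings.** Suppose that $R$ is quasifinite and $M_0$ has a finite basis. Any finite set of elements of $R$ lies in a bar-stable module-finite subring $R'$ containing $\lambda$ and the entries of the Gram matrix. The elements of $\Delta,I,\Omega$ with coordinates in $R'$ form an odd form parameter $\Delta'$ and an odd form ideal $(I',\Omega')$ over $R'$. Likewise, $\mathcal L'$ and $\mathcal M'$ consist of the elements of $\mathcal L$ and $\mathcal M$ with coordinates in $R'$. As matrix groups, $E'\le E$ and $E'(I',\Omega')\le E(I,\Omega)$. An element $g\in U$ lies in $U'$ whenever $g$ and $g^{-1}$ have entries in $R'$.

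## 4. Making a pivot

In this section $R$ is semilocal or module-finite, and $\mathfrak m$ is a maximal ideal of $Z$.

**Lemma 3.** There is a semisimple quotient ring $A$ of $R$ with the following property. If $a\in R$ and $Aa=A$, then $Ra$ contains an element $s=\bar s\in Z\setminus\mathfrak m$.

*Proof.* If $R$ is semilocal, take $A=R/\operatorname{rad}R$ and $s=1$.

If $R$ is module-finite, put $\mathfrak a=\mathfrak m\cap\bar{\mathfrak m}$. Then $Z/\mathfrak a$ is a product of at most two fields, so $R/\mathfrak aR$ is Artinian. Let $A$ be its quotient by its radical. If $Aa=A$, then $Ra+\mathfrak aR=R$. By Nakayama's lemma, some $c\in1+\mathfrak a$ annihilates the finitely generated $Z$-module $R/Ra$. Take $s=\bar cc$. ∎

A semisimple ring $A$ has the following property:
$$\text{for all }a,b\in A\text{ there is }r\in A\text{ with }A(a+rb)=Aa+Ab.\tag{9}$$
It suffices to check this for square matrices over a division ring, where left ideals correspond to row spaces. Keep a maximal independent set of rows of $a$. To distinct remaining rows, add rows of $b$ that extend this set to a basis of the sum of the two row spaces.

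**Lemma 4.** Let $g\in U$ satisfy $ge_1\equiv e_1$. There is $\epsilon\in E(I,\Omega)$ fixing $e_1$ such that $u=\epsilon ge_1$ satisfies
$$\bar u_1d=s\qquad\text{for some }d\in R\text{ and }s=\bar s\in Z\setminus\mathfrak m.\tag{10}$$

*Proof.* Take $A$ from Lemma 3. The image of $I$ in $A$ has an identity element; lift it to $z\in I$. For $b\in I$ we have $rb=rzb$ in $A$, so the multiplier in (9) can then be taken in $I$.

Let $G$ be the stabilizer of $e_1$ in $E(I,\Omega)$. Every $u$ in the orbit $Gge_1$ is congruent to $e_1$. Hence $\langle v,u\rangle\in I$ for all $v\in V$ orthogonal to $e_1$, and in particular $u_j\in I$ for $j\ne1$.

Let $L$ be maximal among the left ideals $Au_1$, for $u$ in this orbit. Call $u$ *extremal* if $Au_1=L$. For $r\in I$, the element $t_{12}(r)\in G$ replaces $u_1$ by $u_1+ru_2$. By (9) and maximality, $Au_2\subseteq L$ for every extremal $u$.

Take an extremal $u$. Applying a suitable $t_{3,-2}(r)\in G$, we arrange that $Au_{-2}\subseteq Au_3$. Applying a suitable $t_{-2,3}(r')\in G$, we then arrange that $u_{-2}=0$ in $A$. Neither step changes $u_1$.

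Let $v\in V$ be orthogonal to $e_1$ and $e_2$, and choose $\xi=(v,a)\in\mathcal L$. By (6), $T_{e_2z}(\xi)\in G$. In $A$, this transvection leaves $u_1$ unchanged and replaces $u_2$ by $u_2-\langle v,u\rangle$. The new vector is extremal too, so $A\langle v,u\rangle\subseteq L$.

The same inclusion holds for $v=f_1$ and $v=f_2$, and hence for all $v\in V$. But $1\in\langle V,u\rangle$, since $u\in Ue_1$. Thus $L=A$. Lemma 3 gives $s\in Ru_1$, and applying the bar gives (10). ∎

For $u$ satisfying (10), define
$$p_j=e_js-e_{-1}d\langle u,e_j\rangle\qquad(j\ne\pm1).\tag{11}$$
These vectors are singular and orthogonal to $u$, and $\langle p_j,p_k\rangle=s^2\langle e_j,e_k\rangle$.

## 5. Congruent data give congruent transvections

Write $g\sim g'$ if $g$ and $g'$ both lie in $E$ and have the same image in $E/E(I,\Omega)$. For singular vectors $u\equiv u'$, let $\mathfrak c(u,u')$ be the set of $c\in Z$ such that
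$$T_u(\xi\circ c)\sim T_{u'}(\xi'\circ c)\qquad\text{whenever }\xi\equiv\xi',\ \ \xi\perp u,\ \ \xi'\perp u'.$$
This set is an ideal of $Z$. It is clearly closed under multiplication by $Z$. It is closed under addition because, for $\xi=(v,a)$, (3) and (7) give
$$T_u(\xi\circ(c+c'))=T_u(\xi\circ c)\,T_u(\xi\circ c')\,T_u\big((u\overline{c'}a)\circ c\big).$$
Call $(u,u')$ *good* if $1\in\mathfrak c(u,u')$. The pairs $(e_i,e_i)$ are good by §3.

**Lemma 5.** Let $(x,x')$ and $(y,y')$ be good pairs with $\langle x,y\rangle=\langle x',y'\rangle=s=\bar s\in Z$. Let $u\equiv u'$ be singular vectors with $u\perp x,y$ and $u'\perp x',y'$. Then $s^2\in\mathfrak c(u,u')$.

*Proof.* Given $\xi\in\mathcal L$ orthogonal to $u$, put
$$r=\bar\lambda\langle y,\xi\rangle,\qquad \eta=(w,b)=\xi\circ s\ominus xr,\qquad \gamma=bs-\langle w,x\rangle .$$
Since $\langle y,x\rangle=\lambda s$, we have $\eta\perp y,u$. So $t=T_y(\eta)$ is defined and fixes $u$. By (5), $tx=\eta\circ s\oplus x\oplus y\gamma$. Hence
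$$\xi\circ s^2=\eta\circ s\oplus xrs=tx\ominus y\gamma\oplus x(rs-1).$$
Apply $T_u$, and use $T_u(tx)={}^tT_u(x)$ and (7):
$$T_u(\xi\circ s^2)=T_y(\eta)\;T_x(-u\lambda)\;T_y(\eta)^{-1}\;T_y(u\bar\gamma\lambda)\;T_x\big(u(1-s\bar r)\lambda\big).$$
The same formula holds for the primed data. If $\xi\equiv\xi'$, corresponding factors have congruent arguments by Lemma 1(b). Since $(x,x')$ and $(y,y')$ are good, these factors are related by $\sim$. ∎

**Proposition 6.** If $g\in U$ and $ge_i\equiv e_i$, then $(ge_i,e_i)$ is good.

*Proof.* We may take $i=1$. Each required relation involves only $g,\xi,\xi'$. Passing to a subring as in §3, we may therefore assume that $R$ is semilocal or module-finite.

Put $u=ge_1$, and let $\mathfrak m$ be a maximal ideal of $Z$. For $\epsilon\in E(I,\Omega)$ we have ${}^\epsilon T_u(\xi)=T_{\epsilon u}(\epsilon\xi)$ and $\epsilon\xi\equiv\xi$. So $\mathfrak c(\epsilon u,e_1)=\mathfrak c(u,e_1)$, and by Lemma 4 we may assume (10).

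For $j=\pm2$ we have $\langle u,e_j\rangle\in I$, so $p_j\equiv e_js$. Lemma 5, applied with the good pairs $(e_3,e_3)$ and $(e_{-3},e_{-3})$, shows that $(p_2,e_2s)$ and $(p_{-2},e_{-2}s)$ are good. Lemma 5, applied with these two pairs, gives $s^4\in\mathfrak c(u,e_1)$. Thus $\mathfrak c(u,e_1)$ lies in no maximal ideal of $Z$. ∎

## 6. The level of an E-normal subgroup

Put $\kappa_i(r)=e_ir\ominus\phi(r)$. By (7), $T_i(\kappa_i(r))=1$.

**Lemma 7.** Let $H\le U$ be E-normal. Then
$$I=\{r\in R:T_1(e_2r)\in H\},\qquad \Omega=\{\delta\in\Delta:T_1(\delta)\in H\}$$
form an odd form ideal, called the *level* of $H$, and $E(I,\Omega)\le H$. If $T_i(\zeta)\in H$, then $\zeta\equiv\kappa_i(\zeta_i)$.

*Proof.* Let $\mathcal H_i=\{\zeta\in\mathcal L:\zeta\perp e_i,\ T_i(\zeta)\in H\}$. By (6), this is a normal subgroup of $\{\zeta\in\mathcal L:\zeta\perp e_i\}$, and it is invariant under the stabilizer of $e_i$ in $E$. Below, $i,j,k$ are independent.

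*Step 1: the ideal.* Put $I_{ij}=\{r:e_jr\in\mathcal H_i\}$. Applying the elements $t_{kj}(r')$ gives $RI_{ij}\subseteq I_{ik}$. So $I_{ij}$ is a left ideal $I_i$ that does not depend on $j$. By (7), $I_j=\overline{I_i}\lambda$. Any two indices are independent of a common third, so all $I_j$ equal $I$. Since $\bar I$ is a right ideal, $I=\bar I\lambda=\bar I$ is two-sided.

*Step 2: if $\zeta\in\mathcal H_i$, then $\zeta_j\in I$.* The element $\zeta'=t_{kj}(1)\zeta\ominus\zeta$ of $\mathcal H_i$ has vector part in $e_k\zeta_j+e_{-j}R$. By (5), $t_{-j,k}(1)\zeta'=e_{-j}\zeta_j\oplus\zeta'$. So $e_{-j}\zeta_j\in\mathcal H_i$.

*Step 3: the parameter.* Let $\delta=(v,a)\in\Delta$ and $r\in R$. If $\delta\in\mathcal H_j$ or $r\in I$, then (8) gives $\delta\circ r\oplus e_jar\in\mathcal H_i$. By Step 2, $ar\in I$, and so $\delta\circ r\in\mathcal H_i$. It follows that all the groups $\Delta\cap\mathcal H_i$ equal $\Omega$. It also follows that $\Omega$ is $\circ$-stable, contains $\Delta\circ I$, and has scalar parts in $I$.

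For $\omega\in\Omega$ and $\delta\in\Delta$, the element $T_j(\delta)\omega\in\mathcal H_i$ has $j$-th coordinate $-\langle\delta,\omega\rangle$. Hence $\langle V,\omega\rangle\subseteq I$. For $r\in I$, the group $\mathcal H_i$ contains the commutator of $e_jr$ and $f_j$, which is $\phi(r)$ by (2). Thus $(I,\Omega)$ is an odd form ideal, and $E(I,\Omega)\le H$.

*Step 4.* Let $\zeta\in\mathcal H_i$. Subtract $\kappa_i(\zeta_i)\in\mathcal H_i$, and then the elements $e_j\zeta_j\in\mathcal H_i\cap\mathcal M$ for $j\ne\pm i$. What remains lies in $\Delta\cap\mathcal H_i=\Omega$. ∎

## 7. The upper bound

In this section $H$ is E-normal, and congruences refer to its level $(I,\Omega)$.

**Lemma 8.** Let $h\in H$.

(a) If $he_i\equiv e_i$ for some $i$, then $h\in U(I,\Omega)$.

(b) Let $t=T_x(\xi)\in E$. If $x,\xi\perp e_i$ and $\langle x,he_i\rangle,\langle\xi,he_i\rangle\in I$, then $[h^{-1},t]\in U(I,\Omega)$.

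*Proof.* In the situation of (b), $t$ fixes $e_i$. Apply (5) to $h^{-1}th=T_{h^{-1}x}(h^{-1}\xi)$ and $\zeta=e_i$. Here $\alpha,\gamma\in I$, so
$$[h^{-1},t]\,e_i\equiv e_i.\tag{12}$$
Thus (b) follows from (a).

To prove (a), let $he_i\equiv e_i$, and let $\xi\in\mathcal L$ be orthogonal to $e_i$. We first show that
$$h\xi\equiv\kappa_i(r)\oplus\xi,\qquad\text{where } r=(h\xi)_i-\xi_i.\tag{13}$$
We have $\langle e_i,h\xi\rangle\equiv\langle he_i,h\xi\rangle=0$. So $\xi'=h\xi\ominus e_{-i}(h\xi)_{-i}$ is congruent to $h\xi$ and orthogonal to $e_i$. By Proposition 6, ${}^hT_i(\xi)\sim T_i(\xi')$. Hence
$$T_i(\xi'\ominus\xi)\in E(I,\Omega)\,[h,T_i(\xi)]\subseteq H,$$
and Lemma 7 gives (13).

Now take $i=1$. By (13), in $V/N$ we have
$$he_1=e_1,\qquad he_2=e_2+e_1r,\qquad he_3=e_3+e_1r',$$
where $r=(he_2)_1$ and $r'=(he_3)_1$. Let $t=t_{23}(1)=T_{-3}(e_2)$ and $g=[h^{-1},t]\in H$. By (12), $ge_2\equiv e_2$. So (13), applied to $g$ and the index $2$, shows that $g(e_2+e_3)\in e_3+e_2R$ in $V/N$. On the other hand, in $V/N$,
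$$g(e_2+e_3)=h^{-1}the_3=h^{-1}(he_3+e_2)=e_3+e_2-e_1r.$$
Therefore $r\in I$, and (13) gives $he_2\equiv e_2$.

By symmetry, $he_2\equiv e_2$ in turn implies $he_{-1}\equiv e_{-1}$. Then $(h\xi)_1\equiv\langle hf_1,h\xi\rangle=\xi_1$ for all $\xi\in\mathcal L$. So (13) gives $h\xi\equiv\xi$ for all $\xi\in\mathcal L$ orthogonal to $e_1$. These elements and $e_{-1}R$ generate $\mathcal L$, so $h\in U(I,\Omega)$. ∎

**Proposition 9.** If $h\in H$, $v\in V$ and $v\perp e_i$, then $\langle v,he_i\rangle\in I$.

*Proof.* Take $i=1$. In the quasifinite case, pass to a subring $R'$ over which $h^{\pm1}$ and some $(v,a)\in\mathcal L$ are defined. The group $H\cap U'$ is normalized by $E'$, and the ideal in its level lies in $I$. So we may assume that $R$ is semilocal or module-finite.

Let $\mathfrak m$ be a maximal ideal of $Z$. It suffices to find an element of $Z\setminus\mathfrak m$ that multiplies $\langle v,he_1\rangle$ into $I$. If $\epsilon\in E$ fixes $e_1$, replacing $h,v$ by ${}^\epsilon h,\epsilon v$ does not change this inner product. By the absolute case of Lemma 4, we may therefore assume that $u=he_1$ satisfies (10). Put
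$$J=\{r\in R: rs^m\in I\text{ for some }m\},\qquad W=V/\{w\in V:\langle V,w\rangle\subseteq J\}.$$
Then $J=\bar J$ is an ideal, and $W$ carries a form with values in $R/J$. The group $U$ acts on $W$, the subgroup $U(I,\Omega)$ acts trivially, and multiplication by $s$ is injective on $W$. It suffices to show that $u\in e_1R$ in $W$, since then $\langle v,u\rangle\in J$.

**Claim.** If $g\in H$ and $ge_1\perp e_2,e_3$ in $W$, then $ge_1\in e_1R$ in $W$.

Let $j,k,l\in\{1,2,3\}$ with $j\ne k$, and suppose that $ge_l\perp e_j,e_k$ in $W$. For large $m$, Lemma 8(b) applies to $g$, the index $l$, and
$$T_{e_js^m}(e_ks^m)=T_j(e_ks^{2m})=1+s^{2m}D,\qquad Dw=e_k\bar\lambda w_{-j}-e_jw_{-k}.$$
So $g$ commutes with $D$ on $W$. Hence $g$ maps $DW=e_jR+e_kR$ into itself.

Taking $l=1$, we find that $ge_2\in e_2R+e_3R$. Thus $ge_2\perp e_1,e_2,e_3$ in $W$. Taking $l=2$, we find that $ge_1$ lies in both $e_1R+e_2R$ and $e_1R+e_3R$. Their intersection in $W$ is $e_1R$, which proves the Claim.

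Now let $t=T_{p_2}(p_3)$, with $p_j$ as in (11). Since $p_2\perp e_3,e_{-3}$, the absolute case of Lemma 5 gives $t\in E$. Since $t$ fixes $u=he_1$, the element $g=[t,h^{-1}]\in H$ satisfies
$$ge_1=te_1=e_1+p_3\bar\lambda\langle p_2,e_1\rangle-p_2\langle p_3,e_1\rangle .$$
This vector is orthogonal to $e_2$ and $e_3$. By the Claim, its coordinates
$$(ge_1)_3=s\bar\lambda\langle p_2,e_1\rangle,\qquad (ge_1)_2=-s\langle p_3,e_1\rangle$$
lie in $J$. Hence $d\langle u,e_j\rangle=-\langle e_1,p_j\rangle\in J$ for $j=2,3$. Multiplying on the left by $\bar u_1$ gives $s\langle u,e_j\rangle\in J$. So $he_1\perp e_2,e_3$ in $W$, and the Claim applied to $h$ finishes the proof. ∎

## 8. Proof of the Theorem

We use the identity
$$[h,tt']=[h,t]\cdot{}^t[h,t'].\tag{14}$$

**Part (a).** For $g\in U(I,\Omega)$, Proposition 6 gives ${}^gT_i(\xi)=T_{ge_i}(g\xi)\sim T_i(\xi)$. Hence
$$[U(I,\Omega),E]\subseteq E(I,\Omega).\tag{15}$$
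The absolute case says that $E$ is normal in $U$. Moreover, $E$ is perfect: $[E,E]$ contains $T_1(e_2)$ by (8), so its level is $(R,\Delta)$, and it contains $E$ by Lemma 7.

Let $h\in C(I,\Omega)$ and $t\in E$. Then $[h,t]\in E\cap U(I,\Omega)$, so by (15) its image in $E/E(I,\Omega)$ is central. By (14), $t\mapsto[h,t]$ induces a homomorphism from $E$ to the centre of $E/E(I,\Omega)$. It is trivial because $E$ is perfect. This proves (a).

**Sufficiency in (b).** If $E(I,\Omega)\le H\le C(I,\Omega)$, then $[H,E]\subseteq E(I,\Omega)\subseteq H$ by (a).

**Necessity in (b).** Let $H$ be E-normal of level $(I,\Omega)$. Lemma 7 gives $E(I,\Omega)\le H$.

Let $h\in H$, and let $t=T_i(\xi)$ be a generator of $E$, so that $\xi\in e_jR$ or $\xi\in\Delta$. Since $n\ge3$, some $e_k$ is orthogonal to both $e_i$ and $\xi$. Proposition 9 gives $\langle e_i,he_k\rangle,\langle\xi,he_k\rangle\in I$. By Lemma 8(b), $[h^{-1},t]\in U(I,\Omega)$. As $E$ normalizes $U(I,\Omega)$, (14) gives $[H,E]\subseteq U(I,\Omega)$.

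It remains to show that $H$ normalizes $U(I,\Omega)$. By Lemma 1(c), it suffices to show that $h\mathcal M\subseteq\mathcal M$ for all $h\in H$. Clearly $h(e_iI)\subseteq\mathcal L\circ I\subseteq\mathcal M$. Let $\omega=(w,a)\in\Omega$. Then ${}^hT_1(\omega)=[h,T_1(\omega)]\,T_1(\omega)$ lies in $U(I,\Omega)$. Applying it to $hf_1$ and using (5), we get
$$h\omega\oplus hf_1\oplus(he_1)a\equiv hf_1 .$$
Since $a\in I$, this gives $h\omega\in\mathcal M$. By Lemma 1(a), $h\mathcal M\subseteq\mathcal M$. Thus $H\le C(I,\Omega)$.

**Uniqueness.** It suffices to show that $E(I',\Omega')\le C(I,\Omega)$ implies $I'\subseteq I$ and $\Omega'\subseteq\Omega$. Let $\xi=(v,a)$ belong to $e_3I'$ or to $\Omega'$. Then $T_2(\xi)\in C(I,\Omega)$, so (8) gives $T_1(\xi\oplus e_2a)\in U(I,\Omega)$. Applying this element to $f_1$, we get
$$\xi\oplus e_2a\oplus f_1\oplus e_1a\equiv f_1 ,$$
where the congruence refers to $(I,\Omega)$. The first coordinate shows that $a\in I$, and hence $\xi\in\mathcal M$. This gives both inclusions. ∎

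## References

1. A. Bak, R. Preusser, *The E-normal structure of odd dimensional unitary groups*, J. Pure Appl. Algebra 222 (2018), 2823–2880; arXiv:1506.08873.
2. A. Bak, N. Vavilov, *Structure of hyperbolic unitary groups I: Elementary subgroups*, Algebra Colloq. 7 (2000), 159–196.
3. V. A. Petrov, *Odd unitary groups*, J. Math. Sci. 130 (2005), 4752–4766.
4. R. Preusser, *Structure of hyperbolic unitary groups II: Classification of E-normal subgroups*, arXiv:1506.08885.
5. R. Preusser, *Sandwich classification for $O_{2n+1}(R)$ and $U_{2n+1}(R,\Delta)$ revisited*, J. Group Theory 21 (2018), 539–571.
6. R. Preusser, *The E-normal structure of Petrov's odd unitary groups over commutative rings*, arXiv:1809.08543.
7. R. Preusser, *Reverse decomposition of unipotents over noncommutative rings I: General linear groups*, Linear Algebra Appl. 601 (2020), 285–300.
8. M. R. Stein, *Relativizing functors on rings and algebraic K-theory*, J. Algebra 19 (1971), 140–152.
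9. A. Stepanov, N. Vavilov, *Decomposition of transvections: a theme with variations*, K-Theory 19 (2000), 109–153.
10. A. A. Suslin, *On the structure of the special linear group over polynomial rings*, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 235–252.
11. E. Voronetsky, *Groups normalized by the odd unitary group*, St. Petersburg Math. J. 31 (2020), 939–967.
12. W. Yu, Y. Li, H. Liu, *A classification of subgroups of odd unitary groups*, Comm. Algebra 46 (2018).
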